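\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Complete Minors, Independent Sets, and Linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h(G)$ be the order of a largest complete minor of an $n$-vertex graph $G$. Duchet and Meyniel proved that $h(G)\ge n/(2\alpha(G)-1)$, and Balogh and Kostochka proved that $h(G)\ge 0.513\,n/\alpha(G)$. We show that $h(G)\ge (8/15-o(1))\,n/\alpha(G)$ as $n/\alpha(G)\to\infty$, with no other hypothesis on $G$. The earlier constant-factor improvements use claws to find small connected dominating sets. We instead keep the graph linked to a complete minor while dominating sets are deleted.
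\end{abstract}

\section{Introduction}

Write $h(G)$ for the largest $k$ such that $K_k$ is a minor of $G$. In 1943, Hadwiger \cite{had} proposed the following.
\begin{conjecture}
Every graph $G$ satisfies $h(G)\ge\chi(G)$.
\end{conjecture}
For an $n$-vertex graph, this would give $h(G)\ge n/\alpha(G)$. Both statements were recently disproved by OpenAI \cite{oai}. Ryan (see \cite{opw}) adapted the construction to obtain graphs with $\alpha(G)=2$ and $\chi(G)\ge(3/2-o(1))h(G)$. Since $3h(G)\ge4\chi(G)-n$ \cite{bkt}, these graphs have $h(G)\le(2/3+o(1))\,n/\alpha(G)$. Wood \cite{wood26} conjectures that the fractional chromatic number is at most $\frac32h(G)$, which would make $2/3$ the correct constant.
\begin{conjecture}
Every $n$-vertex graph $G$ satisfies $h(G)\ge\frac23\,n/\alpha(G)$.
\end{conjecture}
Duchet and Meyniel \cite{dm} proved that $n\le(2\alpha(G)-1)h(G)$. For $\alpha(G)\ge3$, the factor $2\alpha(G)-1$ was lowered to $2\alpha(G)-3/2$ by Kawarabayashi, Plummer, and Toft \cite{kpt} and to $2\alpha(G)-2$ by Kawarabayashi and Song \cite{ks}. Balogh, Lenz, and Wu \cite{blw} obtained $2\alpha(G)-\lceil\log_\tau(\tau\alpha(G)/2)\rceil$, where $\tau\approx6.83$. Fox \cite{fox} was the first to reach $(2-c)\alpha(G)$, with $c\approx0.017$. Balogh and Kostochka \cite{bk} raised this to $c\approx0.052$, which appears to be the best published value; see \cite{kwy} for a recent account. Our main result gives $c=1/8$ asymptotically.

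\begin{theorem}\label{main}
For every $\epsilon>0$ there is $\rho_0$ such that every $n$-vertex graph $G$ with $n/\alpha(G)\ge\rho_0$ satisfies
\[
h(G)\ge\Big(\frac8{15}-\epsilon\Big)\frac n{\alpha(G)}.
\]
\end{theorem}

We deduce it from an explicit inequality.

\begin{theorem}\label{explicit}
Every graph $G$ with $n\ge1$ vertices satisfies
\[
h(G)\ge\frac{8n}{15\alpha(G)-4}-8\alpha(G)-3.
\]
\end{theorem}

We do not reach the conjectured constant $2/3$, and because of the error terms we claim no improvement when $n/\alpha(G)$ is small.

For a vertex set $X$, let $\alpha(X)=\alpha(G[X])$, and let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Two sets \textbf{touch} if they intersect or an edge joins them. A \textbf{model} is a family of disjoint, connected, pairwise touching vertex sets. A vertex $z\notin X$ \textbf{blocks} $X$ if it has a neighbor in every maximum independent set of $G[X]$; no vertex blocks the empty set. A set $X$ is \textbf{linked} to $Z$ if there are $|X|$ disjoint paths, possibly trivial, from $Z$ to $X$. A \textbf{separator} is a vertex set whose deletion leaves at least two components. By Menger's Theorem, if a graph has no separator of size less than $k$, then any two $k$-sets in it are linked. A set function $\Phi$ with $\Phi(\emptyset)=0$ is \textbf{superadditive} if $\Phi(X)+\Phi(Y)\le\Phi(U)$ for all non-touching $X,Y\subseteq U$.

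The argument of Duchet and Meyniel spends about $2\alpha(G)$ vertices on each set of a model. We show that if the graph is well linked to a given model, then each set of that model can be kept at a cost of only $\frac32\alpha(G)$ vertices. To obtain such a model, we repeatedly remove connected sets with independence number greater than $\alpha(G)/2$. As in \cite{blw}, these touch one another automatically. Either we find many of them, or the graph splits into two dense parts, and each part supplies a model for the other. Our handling of blocking vertices follows an idea in \cite{kpt}, and moving a set of terminals to a small separator is a device of Robertson and Seymour \cite{rs}.

Section~2 states our tools and defines the construction. The tools are proved in Section~3. Section~4 analyzes the construction and proves Theorem~\ref{explicit}, and Section~5 proves Theorem~\ref{main}.

\section{Definition of the construction}

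Throughout Sections 2--4, $\eta\ge2$ is a fixed integer and all graphs have independence number at most $\eta/2$. Deleting vertices and contracting edges preserve this property.

\subsection{Operations used in the construction}

The first lemma is a form of the extension operation of \cite{blw}. The second is a density argument in the style of Mader. The third builds a model attached to a prescribed set.

\begin{lemma}\label{extend}
If $H$ is connected and $1\le m\le\alpha(H)$, then $H$ has a connected set $T$ with $|T|\le2m-1$ and $\alpha(T)\ge m$.
\end{lemma}

\begin{lemma}\label{dense}
Let $\Phi$ be superadditive, and let $U$ be a minimal nonempty set with $|U|>\Phi(U)-\gamma$. Then the graph induced by $U$ has no separator of size at most $\gamma$.
\end{lemma}

\begin{lemma}\label{rooted}
Let $k\ge1$ and $U,Z\subseteq V(H)$, where $U\neq\emptyset$. Suppose that $|U|>(3\alpha(U)-2)k$ and that every $k$-subset of $U$ is linked to $Z$. Then $H$ has a model with at least $k-\eta$ sets, each meeting both $U$ and $Z$.
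\end{lemma}

\subsection{Frames}

\begin{definition}
A \textbf{frame} $(H,S,B,L,M,t)$ consists of
\begin{itemize}
\item a graph $H$, a clique $S$ of \textbf{sources}, and a set $B\subseteq S$ of \textbf{roots}, where we write $p=|S-B|$;
\item a set $L\subseteq V(H)-B$ of \textbf{live} vertices, which may include sources;
\item a set $M$ of at most $p/2$ disjoint pairs $(s,z)$ with $s\in B$ and $z\in S-B-L$, where $z$ is called the \textbf{partner} of $s$;
\item an integer $t\ge3\eta$.
\end{itemize}
These must satisfy two conditions.
\begin{itemize}
\item[F1:] Every $D\subseteq V(H)-S$ with $\alpha(D\cap L)\ge2$ has $|N(D)|\ge|S|$.
\item[F2:] Every model whose sets all meet $L\cup B$ has at most $t+|S|-3\eta$ sets.
\end{itemize}
For $X\subseteq L$ and $s\in B$, let $\phi_s(X)=\frac32\alpha(X-N(s))-1$ if $s$ has a partner which blocks $X-N(s)$, and let $\phi_s(X)=\frac32\alpha(X-N(s))$ otherwise. The \textbf{potential} of $X$ is
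\[
\mu(X)=\Big(2t+\frac32p\Big)\alpha(X)+\sum_{s\in B}\phi_s(X).
\]
\end{definition}

Partners and live sources are needed only for the induction; the frames in our applications have neither.

\begin{theorem}\label{frame}
In a frame, every nonempty $X\subseteq L$ satisfies
\[
|X|\le\begin{cases}\mu(X)-t-p/2&\text{if }\alpha(X)=1,\\ \mu(X)-t-p&\text{if }\alpha(X)\ge2.\end{cases}
\]
\end{theorem}

The next lemma allows a second clique $C$, which need not be adjacent to $S$.

\begin{lemma}\label{twocliques}
Let $C$ and $S$ be disjoint cliques of $H$ with $|S|=p\ge1$. Let $t\ge\max\{p,4\eta\}$ be an integer with $h(H)\le t+p+|C|-4\eta$. Let $U\subseteq V(H)-C$ be nonempty, and suppose that every $p$-subset of $U$ is linked to $S$ in $H-C$. Then $|U|\le\Phi(U)-t-\eta$, where
\[
\Phi(U)=\Big(2t+\frac32p\Big)\alpha(U)+2\sum_{s\in C}\alpha(U-N(s)).
\]
\end{lemma}

\subsection{The $\frac{15}8\alpha(G)$ construction}\label{construction}

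Suppose that Theorem~\ref{explicit} fails for a graph $G_0$. Set $\eta=2\alpha(G_0)$ and $q=\lceil h(G_0)/4\rceil+\eta$. Since $4q\le h(G_0)+8\alpha(G_0)+3$, the order $n$ and independence number $\alpha$ of $G_0$ satisfy
\begin{equation}\label{counter}
n>\Big(\frac{15}2\alpha-2\Big)q.
\end{equation}
Keeping $q$ and $\eta$ fixed, let $G$ be a minimal nonempty induced subgraph satisfying \eqref{counter}. Here and in Section~4, $n$ and $\alpha$ now refer to $G$. We have $h(G)\le4q-4\eta$. Comparing \eqref{counter} with $n\le(2\alpha-1)h(G)$ gives $\alpha\ge5$ and $h(G)>15q/4$, so $q>16\eta$. Set
\[
m=\lfloor\alpha/2\rfloor+1\qquad\text{and}\qquad\theta=3(q+\eta)<3.2q.
\]

\begin{definition}
A \textbf{stage} consists of disjoint connected sets $T_1,\dots,T_j$ of $G$ with $0\le j\le2q$, an induced subgraph $H$ of $G-\bigcup_iT_i$, and a set $L\subseteq V(H)$, satisfying the following.
\begin{itemize}
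\item[S1:] $|T_i|\le2m-1$ and $\alpha(T_i)\ge m$ for every $i$.
\item[S2:] No set of fewer than $2q$ vertices separates two vertices of $L$ in $H$.
\item[S3:] $\alpha(L-Z)\ge m$ whenever $|Z|<2q$.
\item[S4:] $L$ is heavy, where a set $U$ is \textbf{heavy} if $n\le|U|+j(2m-1)+\theta(\alpha-\alpha(U))$.
\end{itemize}
\end{definition}

The construction starts with $j=0$, $H=G$, and $L=V(G)$. Property S2 holds by Lemma~\ref{dense}. Property S3 holds because, by the minimality of $G$, deleting fewer than $2q$ vertices does not lower $\alpha$. Each step either shrinks $H$ or $L$, or adds a set $T_{j+1}$. We show in Section~4 that the construction cannot stop, which is a contradiction.

\section{Analysis of the operations}

\subsection{Proofs of Lemmas \ref{extend}, \ref{dense}, and \ref{rooted}}

\begin{proof}[Proof of Lemma \ref{extend}]
Choose an independent $m$-set $I$ and a nonempty $J\subseteq I$ lying in a connected set of at most $2|J|-1$ vertices, with $|J|$ maximum. Suppose that $J\ne I$, and let $v_0v_1v_2\dots$ be a shortest path from $J$ to $I-J$. Then $v_2$ has no neighbor in $J$. If $v_2$ has two neighbors in $I$, add them to $J$, using $v_1$ and $v_2$ to connect them. Otherwise we may assume $v_2\in I$, after exchanging it for a vertex of $I-J$ if necessary. Then add $v_2$ to $J$, using $v_1$. Both cases contradict the maximality of $|J|$.
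\end{proof}

\begin{proof}[Proof of Lemma \ref{dense}]
If deleting at most $\gamma$ vertices splits $U$ into nonempty non-touching sets $X$ and $Y$, then $|U|\le(\Phi(X)-\gamma)+(\Phi(Y)-\gamma)+\gamma\le\Phi(U)-\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rooted}]
We use induction on $k$, the case $k\le\eta$ being trivial. We may assume that $U$ is a minimal nonempty set with $|U|>(3\alpha(U)-2)k$. By Lemma~\ref{dense}, $H[U]$ has no separator of size at most $2k$. Let $a=\alpha(U)$. Take $k$ disjoint paths from $Z$ to $U$, each meeting $U$ only in its last vertex, and let $P$ be the set of last vertices. If $a=1$, then the paths form the required model.

Let $a\ge2$. The set $U-P$ is connected, and $\alpha(U-P)=a$ by minimality. Lemma~\ref{extend} gives a connected $T\subseteq U-P$ with $|T|\le2a-1$ and $\alpha(T)=a$, so $T$ dominates $U$. Let $T'$ be the union of $T$ and one of the paths, and let $U'=U-T'$. Then
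\[
|U'|>(3a-2)k-2a\ge(3a-2)(k-1).
\]
Also, $H[U']$ has no separator of size at most $2k-2a$, and $2k-2a>k$. So the other paths can be continued to any $(k-1)$-subset of $U'$. Apply induction to $U'$ in $H-T'$, and add $T'$ to the resulting model.
\end{proof}

\subsection{Proof of Theorem \ref{frame}}

We first check that each $\phi_s$, and hence $\mu$, is superadditive. Let $X,Y\subseteq U$ be non-touching. If $\alpha(X-N(s))+\alpha(Y-N(s))<\alpha(U-N(s))$, then the required inequality is immediate. If equality holds, then a vertex blocking $U-N(s)$ blocks $X-N(s)$ or $Y-N(s)$, and the inequality again follows.

For a root $s$, let $\hat s$ consist of $s$ and its partner, if it has one. Then
\begin{equation}\label{hat}
\phi_s(X)\ge\tfrac12\alpha(X-N(s))+\alpha(X-N(\hat s)).
\end{equation}
Let $K\subseteq L$ be a nonempty clique. By \eqref{hat}, $\hat s$ dominates $K$ for all but at most $\sum_s\phi_s(K)$ roots. Suppose that a model as in F2 has one set for each root with $\hat s$ dominating $K$, and $k$ further sets. Then
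\begin{equation}\label{clique}
k\le t+p+\sum_s\phi_s(K)=\mu(K)-t-p/2.
\end{equation}
Taking these sets $\hat s$ and the vertices of $K$ proves the theorem for cliques.

Replacing $L$ by a subset gives another frame. So suppose that $a=\alpha(L)\ge2$ and
\begin{equation}\label{fail}
|L|>\mu(L)-t-p,
\end{equation}
and choose such a frame with $|V(H)|+|L|+|B|$ minimum. In particular, the theorem holds for every proper subset of $L$.

\begin{claim}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] Every root blocks $L$.
\item[(ii)] If $|P|\le p+2t$, then $\alpha(L-P)=a$.
\item[(iii)] If $a\ge3$, then every nonempty clique $K\subseteq L$ has $|N(K)\cap L|>t+p/2$.
\end{itemize}
\end{claim}

\begin{proof}
(i) If $s$ does not block $L$, remove it from $B$ and discard its pair, if any. This raises $p$ by one and $\mu(L)$ by at most one, so it gives a smaller counterexample.

(ii) Let $X=L-P$. Since $\mu(L)\ge4t+3p$, \eqref{fail} shows that $X\ne\emptyset$. If $\alpha(X)<a$, then $\mu(X)\le\mu(L)-2t-\frac32p$. Now $|L|\le p+2t+\mu(X)-t-p/2$ contradicts \eqref{fail}.

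(iii) Otherwise $|L|\le\mu(K)+|X|$, where $X=L-K-N(K)$. If $\alpha(X)\ge2$, then $|X|\le\mu(X)-t-p$. If $\alpha(X)\le1$, then $|X|\le\mu(X)$ and $\mu(K)+\mu(X)\le\mu(L)-2t-\frac32p$. Both cases contradict \eqref{fail}.
\end{proof}

The next claim is the main step. It restricts the sets for which F1 holds with equality.

\begin{claim}\label{tight}
Let $F\subseteq L-S$ with $|F|\le\eta$, and suppose that F1 holds in $H-F$. Let $D\subseteq V(H)-S-F$ satisfy $\alpha(D\cap L)\ge2$ and $|N(D)-F|=|S|$. Then $\alpha(D\cap L)=a$. If $F=\emptyset$, then $D=V(H)-S$.
\end{claim}

\begin{proof}
By Claim~\ref{basic}(ii), we may assume $D\ne V(H)-S$. Set
\[
Z=N(D)-F,\qquad U=D\cap L,\qquad b=\alpha(U),\qquad K=L-F-D-Z.
\]
Let $Z_1$ be the set of live vertices of $Z$ which block $U$, and let $Z_0=(Z\cap L)-Z_1$.

By F1 and Menger's Theorem, $Z$ is linked to $S$ in $H-F-D$. Contract each path onto its end in $Z$, and delete all remaining vertices outside $D\cup Z$. The resulting graph $H'$ is smaller than $H$. In it $Z$ is a clique, and the edges meeting $D$ are those of $H-F$. Hence $\alpha(H'[U\cup Z_1])=b$, and
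\begin{equation}\label{inner}
(H',\,Z,\,B\cap Z,\,U\cup Z_1,\,M',\,t)
\end{equation}
is a frame for every permitted set of pairs $M'$. Write $p'=|Z-B|=p+|B-Z|$.

Suppose first that $F=\emptyset$ and $b=a$. Then $K=Z_0=\emptyset$, and $B\subseteq Z$ by Claim~\ref{basic}(i). Let $M'$ consist of the pairs of $M$ whose partner is in $Z$. The other partners have no neighbor in $U$. So the live set of \eqref{inner} has size $|L|$ and potential $\mu(U)\le\mu(L)$, which gives a smaller counterexample.

It remains to rule out $b<a$. Discard from $M$ the pairs whose partner lies in $Z$; say there are $e$ of them. For the rest of this proof, $\phi_s$ and $\hat s$ refer to the remaining pairs, and $\mu_1$ is the corresponding potential. Then $\mu\le\mu_1\le\mu+e$ and
\[
\mu_1(U)=\Big(2t+\frac32p'\Big)b+\frac32\sum_{s\in B\cap Z}\alpha(U-N(s)).
\]
Define
\[
\sigma=\mu_1(U)-t-p'-|U|-|Z_1|,\qquad\Delta=\mu_1(L)-\mu_1(U),\qquad k_0=|Z_0|+e-p'+p/2.
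\]
Call a pair $(s,y)$ \textbf{good} if $s\in B\cap Z$, $y\in Z_0$, and $y$ blocks $U-N(s)$. The theorem for the frame \eqref{inner} gives
\begin{equation}\label{sigma}
|M'|\le\sigma\quad\text{for every set $M'$ of at most $p/2$ disjoint good pairs.}
\end{equation}
In particular, $\sigma\ge0$. Since $e\le p/2$ and $|Z_0|+|Z_1|+e\le p'$, we have
\begin{equation}\label{kzero}
k_0\le\min\{|Z_0|,\ p/2-|Z_1|\}.
\end{equation}
The sets $F,K,Z_0,Z_1,U$ partition $L$, so \eqref{fail} yields
\begin{equation}\label{Klarge}
|K|>\Delta-p/2-k_0+\sigma-\eta\ge\Delta-p-\eta.
\end{equation}

As $\Delta\ge2t+\frac32p$, the set $K$ is nonempty. It does not touch $U$, so
\[
\mu(K)\le\Delta-\Big(2t+\frac32p\Big)(a-b-\alpha(K)).
\]
The theorem for $K$ now contradicts \eqref{Klarge} unless $K$ is a clique and $a=b+1$. Thus $a\ge3$. Moreover, every vertex of $Z_0$ is adjacent to all of $K$, since otherwise $L$ would contain an independent set of size $b+2$. We will bound $|K|$ by extending $K$ to a model through $Z_0$.

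Let $r$ be the number of roots $s\in Z$ with $U-N(s)\ne\emptyset$, and set
\[
d=\max\{\sigma-r,0\},\qquad k=\lfloor k_0-d\rfloor,\qquad w=\max\{k-\eta,0\}.
\]
We show that $H[D\cup Z_0]$ has a model with $w$ sets, each meeting $Z_0$. We may assume $k\ge1$. The definition of $\sigma$ and \eqref{kzero} give
\[
|U|>\tfrac32p(b-1)+p/2-|Z_1|-d\ge(3b-2)k.
\]
By Lemma~\ref{rooted}, it suffices to show that every $k$-subset of $U$ is linked to $Z_0$ in $H[D\cup Z_0]$. If one is not, Menger's Theorem gives a set $W$ with $|W|<k$ and a set $D'\subseteq D$ meeting $U$ such that $N(D')\subseteq F\cup W\cup(Z-Z_0)$. Since $k\le|Z_0|$, condition F1 in $H-F$ shows that $D'\cap L$ is a clique. This clique has at most $\eta+k+|Z_1|\le t+p/2$ live neighbors, contrary to Claim~\ref{basic}(iii). So the model exists. Let $Y$ consist of one vertex of $Z_0$ from each of its sets.

Let $B_0$ be the set of roots with $\alpha(L-N(\hat s))=\alpha(U-N(s))$. No remaining partner has a neighbor in $U$, so \eqref{hat} gives $\phi_s(L)\ge\phi_s(U)+1$ for every root $s\notin B_0$. Hence
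\[
\Delta\ge2t+\tfrac32p+|B-B_0|.
\]
If $s\in B_0$ and $y\in(K\cup Y)-N(\hat s)$, then $y$ blocks $U-N(s)$ by the definition of $B_0$. This forces $y\in Y$. It also forces $s\in Z$, since $y$ does not block $U$. Therefore $(s,y)$ is good.

Consider the vertices of $K$, the $w$ sets just found, and the sets $\hat s$ for $s\in B_0$. These are disjoint and connected, and each meets $L\cup B$. The non-touching pairs among them form a bipartite graph whose edges correspond to good pairs. Let $M'$ be a maximum matching in this graph. Then $|M'|\le w\le p/2$, so $|M'|\le\min\{\sigma,r\}=\sigma-d$ by \eqref{sigma}. By K\H{o}nig's Theorem, deleting $|M'|$ of our sets leaves a model. Condition F2 now gives
\[
|K|\le t+p+|B-B_0|-w+|M'|\le\Delta-t-p/2-w+\sigma-d.
\]
Since $w+d>k_0-1-\eta$ and $t\ge3\eta$, this contradicts \eqref{Klarge}.
\end{proof}

\begin{claim}\label{alllive}
Every vertex of $H$ is live, a root, or a partner.
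\end{claim}

\begin{proof}
By Claim~\ref{tight} with $F=\emptyset$, the inequality in F1 is strict unless $D=V(H)-S$. So deleting a vertex outside $S\cup L$ would give a smaller counterexample. Thus $V(H)=S\cup L$.

Suppose that a source $z$ is not live, a root, or a partner. By F1 for $L-S$, it has a neighbor $x\in L-S$. Contract $zx$, and declare the new vertex to be a live source. Conditions F1 and F2 still hold. The live set keeps its size, and by Claim~\ref{basic}(ii) its independence number. Each $\phi_s(L)$ is replaced by $\phi_s(L-x)\le\phi_s(L)$. We again have a smaller counterexample.
\end{proof}

The partners $z$ have distinct neighbors $z^+\in L-S$. Otherwise Hall's Theorem gives a set $Y$ of partners such that $W=N(Y)-S$ has size less than $|Y|$. Then $L-S-W$ has independence number $a$ by Claim~\ref{basic}(ii), and it violates F1. Let $P$ be the set of these \textbf{representatives} $z^+$, and let $L^\circ=L-S-P$. Then $|P|\le p/2$ and $|L-L^\circ|=p$, so $\alpha(L^\circ)=a$.

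\begin{claim}\label{conn}
The representatives can be chosen so that $L^\circ$ is connected.
\end{claim}

\begin{proof}
Suppose not. Fix a choice, and split $L^\circ$ into nonempty non-touching sets $X_1,X_2$ with $\alpha(X_1)\le\alpha(X_2)$.

\emph{Case 1: $\alpha(X_1)\ge2$.} Then $|L|\le p+\mu(X_1)+\mu(X_2)-2t-2p$, contrary to \eqref{fail}.

\emph{Case 2: $\alpha(X_1)=1<\alpha(X_2)$.} Each live source blocks $X_1$ or $X_2$; add it to one set which it blocks. As $S$ is a clique, this changes neither $\alpha(X_i)$ nor $\mu(X_i)$. Thus $|L|\le|P|+\mu(X_1)+\mu(X_2)-2t-\frac32p$, contrary to \eqref{fail}.

\emph{Case 3: $X_1$ and $X_2$ are cliques.} Here $a=2$. Start with $K_i=X_i$. As long as possible, take $i$ and a representative $z^+\notin K_1\cup K_2$ such that $z^+$ is adjacent to all of $K_i$ and $z$ has a neighbor in $K_i$. Add $z^+$ to $K_i$, and call that neighbor of $z$ the predecessor of $z^+$.

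From any $x\in K_i$, the chain of predecessors stays in $K_i$ and ends in $X_i$. Replacing each representative on this chain by its predecessor gives a choice in which $x$ is not a representative. If an edge joined $K_1$ to $K_2$, we could do this for both of its ends. The new set $L^\circ\subseteq K_1\cup K_2$ would contain that edge and be connected. Therefore the cliques $K_1$ and $K_2$ do not touch.

Since $a=2$, each other live vertex is adjacent to all of some $K_i$; assign it to one such $K_i$. If $z^+$ is assigned to $K_i$, then $z$ has no neighbor in $K_i$, because the process has stopped. For each $i$, form a model from
\begin{itemize}
\item the vertices of $K_i$ and the live sources assigned to $K_i$;
\item the edges $zz^+$ with $z^+$ assigned to $K_i$;
\item one set for each root $s$ with $\hat s$ dominating $K_i$, namely $\hat s$ if $s$ has a partner with a neighbor in $K_i$, and $\{s\}$ otherwise.
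\end{itemize}
Adding the two instances of \eqref{clique} gives $|L|\le\mu(K_1)+\mu(K_2)-2t-p$, contrary to \eqref{fail}.
\end{proof}

We now finish the proof. Lemma~\ref{extend} gives a connected $T\subseteq L^\circ$ with $|T|\le2a-1<\eta$ and $\alpha(T)=a$. It dominates $L$, and by Claim~\ref{basic}(i) it dominates $B$.

We check that F1 holds in $H-T$. If not, delete the vertices of $T$ one at a time. Just before F1 first fails, we have sets $F\subseteq T$ and $D$ as in Claim~\ref{tight}, with a vertex of $T$ in $N(D)-F$. The claim gives $\alpha(D\cap L)=a$, so $L\cup B\subseteq D\cup N(D)$. Hence $N(D)$ contains all roots, all live sources, and at least one of $z,z^+$ for each partner $z$. These are $|S|$ vertices outside $T$, contradicting $|N(D)-F|=|S|$.

The set $T$, the roots, the live sources, and the edges $zz^+$ form a model with $|S|+1$ sets. Thus $t>3\eta$ by F2. Since $T$ dominates $L\cup B$, it follows that $(H-T,S,B,L-T,M,t-1)$ is a frame. By Claim~\ref{basic}(ii) we have $\alpha(L-T)=a$, so minimality gives
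\[
|L|-(2a-1)\le\mu(L)-2a-(t-1)-p.
\]
This contradicts \eqref{fail} and proves Theorem~\ref{frame}. \qed

\subsection{Proof of Lemma \ref{twocliques}}

Take a counterexample with $|V(H)|+|U|$ minimum. Then $|U|>t+\frac32p-\eta>p+2$. By Lemma~\ref{dense}, $H[U]$ has no separator of size at most $t+\eta$, and $t+\eta\ge p+2$.

Take $p$ disjoint paths from $S$ to $U$ in $H-C$, each meeting $U$ only in its last vertex. Contracting them onto their last vertices does not increase $\Phi(U)$, and it preserves the linkage hypothesis by the connectivity of $H[U]$. So $S\subseteq U$ by minimality. The set $U-S$ is connected. Also $\alpha(U-S)=\alpha(U)$, since otherwise $U-S$ would be a smaller counterexample.

Let $s\in C$. If $s$ has no neighbor in $U-S$, delete $s$ and raise $t$ by one. This leaves $\Phi(U)$ unchanged and gives a smaller counterexample. If $s$ has both a neighbor and a non-neighbor in $U-S$, then there is an induced path $sxy$ with $x,y\in U-S$. Contract this path onto $s$ and remove $x,y$ from $U$. Then $\alpha(U-N(s))$ drops, so $\Phi(U)$ drops by at least two. The linkage hypothesis survives by the connectivity of $H[U]$, and we again have a smaller counterexample. Hence every vertex of $C$ is adjacent to all of $U-S$.

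If $U$ is a clique, then it forms a clique with the vertices of $C$ adjacent to all of it. Thus
\[
|U|\le t+p-4\eta+\sum_{s\in C}\alpha(U-N(s))\le\Phi(U)-t-\eta.
\]
Otherwise $(H[U],S,\emptyset,U-S,\emptyset,t-\eta)$ is a frame. Condition F1 follows from connectivity, and F2 holds because the vertices of $C$ can be added to any model whose sets all meet $U-S$. Theorem~\ref{frame} gives
\[
|U|-p\le\Big(2t-2\eta+\frac32p\Big)\alpha(U)-(t-\eta)-p,
\]
so again $|U|\le\Phi(U)-t-\eta$. \qed

\section{The analysis of the $\frac{15}8\alpha(G)$ construction}

We use the notation of Section~\ref{construction}. Choose a stage with $j$ maximum and, subject to this, with $|V(H)|+|L|$ minimum. Since $2m>\alpha$, any two sets with independence number at least $m$ touch. In particular, $T_1,\dots,T_j$ is a model. Also, $\alpha(L-N(T_i))\le\alpha-m$ for every $i$.

\begin{claim}\label{heavy}
We have $j<2q$. Moreover, if $U\subseteq L$ is heavy and $|Z|\le\theta$, then $\alpha(U-Z)\ge m$.
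\end{claim}

\begin{proof}
In $G[V(H)\cup\bigcup_iT_i]$, contract each $T_i$, and let $S=B$ be the resulting clique. With live set $L$, no pairs, and $t=4q-j$, this is a frame. Indeed, F2 follows from $h(G)\le4q-4\eta$. For F1, suppose that $D\subseteq V(H)$ meets $L$ and $|N_H(D)|<2q$. Then $L\subseteq D\cup N_H(D)$ by S2, so $\alpha(D)\ge m$ by S3, and $D$ touches every $T_i$.

By \eqref{counter}, the empty set is not heavy. So if $U\subseteq L$ is heavy and $a=\alpha(U)$, Theorem~\ref{frame} gives
\begin{equation}\label{finishA}
n\le j(2m-1)+\theta(\alpha-a)+(4q-j)(2a-1)+\tfrac32j\min\{a,\alpha-m\}.
\end{equation}
If $j=2q$, take $U=L$. Since $\theta\le4q$, we get
\[
n\le2q\Big(\frac32\alpha+\frac m2-1\Big)+4q\alpha-2q\le\Big(\frac{15}2\alpha-2\Big)q,
\]
contrary to \eqref{counter}.

If $a<m$, then $a\le\alpha/2$, and \eqref{finishA} gives
\[
n\le j\alpha+\theta(\alpha-a)+(8q-j/2)a\le\Big(4q+\frac34j+\frac\theta2\Big)\alpha\le7.1q\alpha.
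\]
This contradicts \eqref{counter} because $\alpha\ge5$. So every heavy subset of $L$ has independence number at least $m$. Finally, if $U$ is heavy and $|Z|\le\theta$, then either $\alpha(U-Z)=\alpha(U)$ or $U-Z$ is heavy.
\end{proof}

\begin{claim}\label{nocut}
No set of fewer than $2q+\eta$ vertices separates two vertices of $L$ in $H$.
\end{claim}

\begin{proof}
Otherwise let $Z$ be a smallest such set, so $|Z|\ge2q$ by S2. Split $V(H)-Z$ into non-touching sets $X_1,X_2$ such that both sets $L_i=X_i\cap L$ are nonempty. Let $k=q+\eta$.

If $|L_1|\le(3\alpha(L_1)-2)k$, then $|L-L_2|\le\theta\alpha(L_1)$, so $L_2$ is heavy. By Claim~\ref{heavy}, replacing $L$ by $L_2$ gives a stage, contrary to our choice. By symmetry, $|L_i|>(3\alpha(L_i)-2)k$ for $i=1,2$.

For any $Z'\subseteq Z$, every $|Z'|$-subset of $L_i$ is linked to $Z'$ in $H[X_i\cup Z']$. Otherwise Menger's Theorem would let us replace $Z'$ by fewer vertices, contradicting the minimality of $Z$. Take $|Z'|=k$. Lemma~\ref{rooted} gives a model with $q$ sets in $H[X_2\cup Z']$, each meeting $Z'$. Choose one vertex of $Z'$ in each set. By the same observation, every $q$-subset of $L_1$ is linked to the chosen vertices by paths otherwise contained in $X_1$.

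Contract this model to a clique $S$, and contract $T_1,\dots,T_j$ to a clique $C$. Apply Lemma~\ref{twocliques} with $U=L_1$, $p=q$, and $t=3q-j\ge q$. It gives $|L_1|\le\Phi(L_1)-(3q-j)-\eta$, where
\[
\Phi(U)=\Big(\frac{15}2q-2j\Big)\alpha(U)+2\sum_{i=1}^j\alpha(U-N(T_i)).
\]
The same holds for $L_2$, so $|L|\le\Phi(L)-4q+2j$. Since $L$ is heavy and $\theta\le\frac{15}2q-2j$,
\[
n\le j(2m-1)+\Big(\frac{15}2q-2j\Big)\alpha+2j(\alpha-m)-4q+2j=\frac{15}2q\alpha-4q+j.
\]
This contradicts \eqref{counter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
By Claim~\ref{nocut}, deleting a vertex of $V(H)-L$ would preserve S2. So $V(H)=L$, and $H$ is connected. Lemma~\ref{extend} gives a connected $T_{j+1}\subseteq L$ with $\alpha(T_{j+1})\ge m$ and $|T_{j+1}|\le2m-1\le\eta$. Add $T_{j+1}$ to our sets, and remove it from $H$ and $L$. Claim~\ref{nocut} gives S2, Claim~\ref{heavy} gives S3 and $j+1\le2q$, and S4 is preserved. This stage contradicts the maximality of $j$.
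\end{proof}

\section{Graphs with large independence number}

To remove the error term in Theorem~\ref{explicit}, we pass to an expander, following the method of Koml\'os and Szemer\'edi \cite{ksz}. We then build a model from short paths, as in \cite{prs}. We also use the separator theorem of Alon, Seymour, and Thomas \cite{ast}: if an $n$-vertex graph has no $K_k$ minor, then deleting at most $k^{3/2}n^{1/2}$ vertices leaves two non-touching sets of size at most $2n/3$ each. Let $\psi(x)=x+x^{0.99}$.

\begin{lemma}\label{large}
Let $G$ have $n$ vertices and independence number $a>n^{1/3}$, where $n$ is sufficiently large. If $\psi(|X|)/\alpha(X)\le\psi(n)/a$ for every nonempty $X\subseteq V(G)$, then $h(G)\ge n/a$.
\end{lemma}

\begin{proof}
Let $\xi=n^{-1/50}$. We first show that
\begin{equation}\label{expand}
|N(X)|\ge2\xi|X|\qquad\text{whenever }|X|\le2n/3.
\end{equation}
Let $x=|X|\ge1$, $z=|N(X)|$, and $y=n-x-z$. We may assume $z\le x/4$, so $y\ge x/4$. The hypothesis and the superadditivity of $\alpha$ give $\psi(x)+\psi(y)\le\psi(n)$. Hence
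\[
2z\ge x^{0.99}+y^{0.99}-(x+y)^{0.99}\ge\big(1+0.25^{0.99}-1.25^{0.99}\big)x^{0.99}.
\]
The constant is positive, so \eqref{expand} follows.

Let $k=\lceil n/a\rceil$. If $k\le n^{1/4}$, then \eqref{expand} and the separator theorem give a $K_k$ minor. So assume $k>n^{1/4}$, and set $s=\lceil n/\sqrt a\,\rceil$ and $\ell=\lceil8ks/n\rceil$. We construct disjoint connected sets $T_1,\dots,T_{2k}$ of size at most $n^{1/30}\sqrt a$. Each $T_i$ will dominate an $s$-set $A_i$, and no vertex will lie in more than $\ell$ of the sets $A_i$.

At step $i$, let $U=T_1\cup\dots\cup T_{i-1}$. We maintain a set $W$, initially empty. Enlarge it to a maximal set disjoint from $U$ with $|W|\le2n/3$ and $|N(W)-U|\le\xi|W|$. By \eqref{expand}, $|W|\le|U|/\xi$. So $R=V(G)-U-W$ satisfies
\[
n-|R|\le2|U|/\xi\le sn^{1/15}=o(n).
\]
By the maximality of $W$, every nonempty $X\subseteq R$ with $|X|\le n/2$ has more than $\xi|X|$ neighbors in $R$. Thus $G[R]$ has diameter $O(\xi^{-1}\log n)$.

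At most $n/4$ vertices lie in $\ell$ earlier sets $A_{i'}$, so at least $n/2$ vertices of $R$ do not. These are dominated by a maximal independent subset, which has at most $a$ vertices. By averaging, $O(\sqrt a)$ vertices of $R$ dominate $s$ of them; let these $s$ vertices form $A_i$. By random sampling, $O(\sqrt a\log n)$ further vertices of $R$ meet every earlier $A_{i'}$ with $|A_{i'}\cap R|\ge s/2$. Join all the chosen vertices by shortest paths in $G[R]$ to form $T_i$. Then $|T_i|=O(\sqrt a\,\xi^{-1}\log^2n)\le n^{1/30}\sqrt a$.

The set $R$ only shrinks. For the last $R$, the number of indices $i$ with $|A_i\cap R|<s/2$ is at most $2\ell n^{1/15}$. This is at most $k$, since $\ell\le16k/\sqrt a+1$. For every other index $i$, all later sets meet $A_i$ and hence touch $T_i$. These indices give a model with at least $k$ sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho=n/\alpha(G)$. Choose a nonempty $X\subseteq V(G)$ maximizing $\psi(|X|)/\alpha(X)$, and write $n'=|X|$ and $a=\alpha(X)$. Then $\psi(n')/a\ge\rho$. So $n'\ge\rho/2$ and $n'/a\ge(1-o(1))\rho$ as $\rho\to\infty$. If $a>(n')^{1/3}$, then Lemma~\ref{large} gives $h(G)\ge n'/a$. Otherwise $a\le\sqrt{n'/a}$, and Theorem~\ref{explicit} applied to $G[X]$ gives $h(G)\ge(8/15-o(1))\,n'/a$.
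\end{proof}

\end{document}
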